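\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb R}
\newcommand{\pin}{\mathcal C}

\title{An elementary proof of the order-$p$ Stieltjes representation\\ of $\tr[(A+tB)^{-p}]$\\[1ex]
\large Pinching, two determinants, and Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $A\succ0$, $B\succeq0$ and $p>0$, Rey-Bellet has written $\tr[(A+tB)^{-p}]$ as $\int(1+t\ell)^{-p}\,d\rho_p(\ell)$, with an explicit measure $\rho_p$ that is positive for $p\ge1$. We give a short, self-contained proof of his theorem in full. The proof integrates the logarithm of a ratio of two determinants in both orders and then makes one change of variables. It uses neither Hein\"avaara's theorem nor the theory of holomorphic functions, and it treats every $p$ and every eigenvalue multiplicity at once. The same computation gives Stahl's theorem.
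\end{abstract}

\section{Introduction}

Let $A\succ0$ and $B\succeq0$ be Hermitian $n\times n$ matrices, let $p>0$, and consider
\[
F_p(t):=\tr\bigl[(A+tB)^{-p}\bigr],\qquad t\ge0 .
\]
If $F_p$ is a mixture of the functions $t\mapsto(1+t\ell)^{-p}$, $\ell\ge0$, with respect to a positive measure, it is called a \emph{Stieltjes function of order $p$}. Rey-Bellet (2026) determined when this happens and computed the measure. This note proves his result by calculus.

\textbf{Background.} Bessis, Moussa and Villani (1975) asked whether $\tr e^{-(A_0+tB)}$, with $A_0$ Hermitian, is always the Laplace transform of a positive measure. By Lieb and Seiringer (2004), this amounts to asking whether all the $F_p$ are completely monotone. The affirmative answer is due to Stahl (2013); see also Eremenko (2015). A second proof came from the tracial joint spectral measure of Hein\"avaara (2025). Rey-Bellet used that measure to strengthen complete monotonicity to the representation below.

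\textbf{The representation.} Put $L:=A^{-1/2}BA^{-1/2}$. Let $\lambda_1<\dots<\lambda_r$ be its distinct eigenvalues, $P_1,\dots,P_r$ its spectral projections, and $\pin_LX:=\sum_sP_sXP_s$ the associated pinching. For a square matrix $T$ with eigenvalues $w_1,\dots,w_n$, listed with algebraic multiplicity, write
\[
S(T):=\sum_{j=1}^n|\operatorname{Im}w_j| .
\]
Wherever $bA-aB$ is invertible, define
\begin{equation}\label{eq:muc}
\mu_c(a,b):=\frac1{2\pi}\,S\Bigl[\Bigl(I-\frac{aA+bB}{a^2+b^2}\Bigr)(bA-aB)^{-1}\Bigr].
\end{equation}
This is the function that appears in Rey-Bellet's statement. It is the density of the absolutely continuous part of Hein\"avaara's measure (Hein\"avaara 2025, Thm.~1.7 of the arXiv version), but we use only the formula \eqref{eq:muc}.

\begin{theorem}[Stieltjes-$p$ representation (Rey-Bellet 2026, Thm.~1.1)]\label{thm:main}
Let $A\succ0$, $B\succeq0$ and $p>0$. Exactly one finite signed Borel measure $\rho_p$ on $[0,\infty)$ satisfies
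\begin{equation}\label{eq:rep}
F_p(t)=\int(1+t\ell)^{-p}\,d\rho_p(\ell),\qquad t\ge0 .
\end{equation}
It is carried by $[\lambda_1,\lambda_r]$ and equals $\sum_s\Omega_s\delta_{\lambda_s}+g_p(\ell)\,d\ell$, where
\begin{equation}\label{eq:rho}
\Omega_s:=\tr\bigl[(P_sA^{-1}P_s)^p\bigr]>0,\qquad
g_p(\ell):=p(p-1)\int_0^\infty a^{1-p}\mu_c(a,\ell a)\,da .
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $\rho_p$ has mass $\tr A^{-p}$ and first moment $\tr(A^{-p-1}B)$, and $\int g_p\,d\ell=\tr A^{-p}-\tr[(\pin_LA^{-1})^p]$.
\item[(ii)] $g_p=0$ almost everywhere if and only if $p=1$ or $[A,B]=0$. In all other cases $\int g_p\,d\ell$ is nonzero and has the sign of $p-1$.
\item[(iii)] For $p\ge1$ the measure $\rho_p$ is positive. For $0<p<1$ the following are equivalent: $\rho_p\ge0$; $F_p$ is a Stieltjes function of order $p$; $[A,B]=0$.
\end{enumerate}
\end{theorem}

\textbf{Earlier proofs.} The original proof starts from Hein\"avaara's theorem, including the formula for the singular part, which comes from computing the Fourier transform of a tempered distribution. It then truncates a test function to settle the case of simple spectrum, reaches repeated eigenvalues by weak limits, and finds their atoms by analytic continuation.

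The work closest to ours is that of Dinh, Le and Vuong (2026). For Hermitian $X$ and $L$ they obtain the identity
\begin{equation}\label{eq:key}
\frac1\pi\int_\R S\bigl[X(L-\ell)^{-1}\bigr]\,d\ell=\tr|X|-\tr|\pin_LX|
\end{equation}
(their Lemma~3.2 and the first step in the proof of their Thm.~3.1). They show by Riesz projections that the sum of the eigenvalues of $X(z-L)^{-1}$ in a half-plane is holomorphic in $z$. They then apply the Herglotz representation theorem and Stieltjes inversion, compute the atoms as limits, and exclude a singular continuous part because the function is algebraic. P\u{a}unescu, R\u{a}dulescu and Thom (2026) carry the Herglotz construction over to finite von Neumann algebras.

\textbf{The present proof.} We contribute two things. The first is a proof of \eqref{eq:key} that needs none of these steps: it consists of two scalar integrals, Weyl's perturbation inequality and Fubini's theorem. The second is a projective substitution that turns \eqref{eq:key} into Theorem~\ref{thm:main}, with the atoms already in place.

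Two ideas are borrowed. Expressing $S$ as an integral of $\log|\det|$ is Hein\"avaara's device (2025, sec.~3), and comparing a pencil with its pinching is that of Dinh, Le and Vuong. The point here is that, once the pinched determinant is subtracted, the relevant double integral converges absolutely. An exchange of integrals has also recently replaced complex analysis in the proof of a different trace formula (``Frenkel's Formula without Complex Analysis'' 2026).

Section~\ref{sec:pinch} proves \eqref{eq:key}, and Section~\ref{sec:rep} deduces Theorem~\ref{thm:main}. Section~\ref{sec:stahl} records the consequence for the trace exponential.

\section{The pinching identity}\label{sec:pinch}

In this section $X$ and $L$ are arbitrary Hermitian matrices, $\lambda_s$ and $P_s$ refer to $L$, and $X_0:=\pin_LX$. Scalars stand for multiples of the identity.

The function $S$ is continuous, because the eigenvalues of a matrix depend continuously on it. It is invariant under similarity, and
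\begin{equation}\label{eq:S}
S(cT+d)=|c|\,S(T)\quad(c,d\in\R),\qquad S(iX)=\tr|X| .
\end{equation}
Also, $S$ vanishes on a product of two Hermitian matrices one of which is definite, since such a product is similar to a Hermitian matrix.

\subsection{Two lemmas}

\begin{lemma}[Two scalar integrals]\label{lem:scalar}
For $w\in\mathbb C$, $\alpha\in\R$ and $y>0$,
\begin{align}
\lim_{R\to\infty}\int_{-R}^R\log\Bigl|1+\frac wu\Bigr|\,du&=\pi|\operatorname{Im}w|,\label{eq:I1}\\
\int_\R\log|\alpha-\ell|\,\frac{y\,d\ell}{\ell^2+y^2}&=\pi\log|\alpha-iy|.\label{eq:I2}
\end{align}
\end{lemma}

\begin{proof}
Write $w=\xi+i\eta$. The integrand of \eqref{eq:I1} is
\[
\tfrac12\log\Bigl(1+\frac{\eta^2}{(u+\xi)^2}\Bigr)+\bigl(\log|u+\xi|-\log|u|\bigr).
\]
By parts, the first term has integral $\int_\R\eta^2(v^2+\eta^2)^{-1}dv=\pi|\eta|$ over $\R$. For $R>|\xi|$ the second has integral $\int_0^\xi\log\frac{R+v}{R-v}\,dv$ over $[-R,R]$, which tends to $0$.

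In \eqref{eq:I2} put $\ell=y\tan\theta$ and $\phi=\arg(\alpha+iy)$. The measure becomes $d\theta$ on $(-\frac\pi2,\frac\pi2)$, and
\[
\log|\alpha-\ell|=\log|\alpha-iy|+\log|\cos(\theta+\phi)|-\log|\cos\theta| .
\]
The last two terms cancel on integration, because $\log|\cos\theta|$ has period $\pi$.
\end{proof}

The second lemma is first-order perturbation theory, proved by the conjugation of Schrieffer and Wolff (1966). We use Weyl's inequality: the ordered eigenvalues of Hermitian matrices $H$ and $H'$ differ by at most $\|H-H'\|$ (Bhatia 1997, Cor.~III.2.6).

\begin{lemma}[Pinching is exact to first order]\label{lem:first}
For real $\varepsilon$ let $\alpha_j(\varepsilon)$ and $\beta_j(\varepsilon)$ be the ordered eigenvalues of $L+\varepsilon X$ and $L+\varepsilon X_0$. There is a constant $C$ such that, for all $j$ and $\varepsilon$,
\[
|\alpha_j(\varepsilon)-\beta_j(\varepsilon)|\le C\min(|\varepsilon|,\varepsilon^2).
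\]
\end{lemma}

\begin{proof}
For $|\varepsilon|\ge1$ this is Weyl's inequality. For $|\varepsilon|\le1$ put $Y:=\sum_{s\ne s'}P_sXP_{s'}/(\lambda_s-\lambda_{s'})$. Then $Y^*=-Y$ and $[L,Y]=X-X_0$. So $e^{\varepsilon Y}$ is unitary and
\[
e^{\varepsilon Y}(L+\varepsilon X)e^{-\varepsilon Y}=L+\varepsilon X_0+O(\varepsilon^2).
\]
Apply Weyl's inequality again.
\end{proof}

\subsection{Proof of the identity}

\begin{proposition}[Pinching identity]\label{prop:key}
Formula \eqref{eq:key} holds for all Hermitian $X$ and $L$.
\end{proposition}

\begin{proof}
For real $u\ne0$ and complex $z$ consider
\[
D(u,z):=\log\left|\frac{\det(L-z+X/u)}{\det(L-z+X_0/u)}\right| .
\]
We factor the determinants once in $u$ and once in $z$.

\emph{Step 1: the integral in $u$.} Let $z\notin\spec L$, and let $w_j$ and $w_j^0$ be the eigenvalues of $X(L-z)^{-1}$ and $X_0(L-z)^{-1}$. Cancelling $\det(L-z)$ gives
\[
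D(u,z)=\sum_j\bigl(\log|1+w_j/u|-\log|1+w^0_j/u|\bigr).
\]
Hence, by \eqref{eq:I1},
\begin{equation}\label{eq:du}
\lim_{R\to\infty}\int_{-R}^RD(u,z)\,du=\pi S\bigl[X(L-z)^{-1}\bigr]-\pi S\bigl[X_0(L-z)^{-1}\bigr].
\end{equation}
For real $z$ the last term is zero: $X_0$ commutes with $L$, so $X_0(L-z)^{-1}$ is Hermitian.

\emph{Step 2: the integral in $\ell$.} With the real numbers $\alpha_j=\alpha_j(1/u)$ and $\beta_j=\beta_j(1/u)$ of Lemma~\ref{lem:first},
\begin{equation}\label{eq:factor}
D(u,z)=\sum_j\bigl(\log|\alpha_j-z|-\log|\beta_j-z|\bigr).
\end{equation}
Hence, by \eqref{eq:I2}, for $y>0$,
\begin{equation}\label{eq:dl}
\int_\R D(u,\ell)\,\frac{y\,d\ell}{\ell^2+y^2}=\pi D(u,iy).
\end{equation}

\emph{Step 3: absolute convergence.} For real $\alpha\ne\beta$ the substitution $\ell=\beta+(\alpha-\beta)v$ gives
\[
\int_\R\bigl|\log|\alpha-\ell|-\log|\beta-\ell|\bigr|^{3/2}d\ell
=|\alpha-\beta|\int_\R\bigl|\log|1-1/v|\bigr|^{3/2}dv .
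\]
The last integral is finite, since its integrand has only logarithmic singularities and is $O(|v|^{-3/2})$ at infinity. By \eqref{eq:factor} and Lemma~\ref{lem:first}, there is therefore a constant $C'$ with
\[
\|D(u,\cdot)\|_{L^{3/2}(\R)}\le C'\min\bigl(|u|^{-2/3},|u|^{-4/3}\bigr).
\]
The right side is integrable in $u$, and $\ell\mapsto y/(\ell^2+y^2)$ lies in $L^3(\R)$. By H\"older's inequality, $D(u,\ell)\,y/(\ell^2+y^2)$ is integrable on $\R^2$.

\emph{Step 4: the exchange.} Integrate \eqref{eq:dl} over $u$ and apply Fubini's theorem. The integrals in $u$ converge absolutely at $z=iy$ and at almost every real $z=\ell$, so \eqref{eq:du} evaluates them. After multiplication by $y/\pi^2$ the result is
\[
\frac1\pi\int_\R S\bigl[X(L-\ell)^{-1}\bigr]\frac{y^2}{\ell^2+y^2}\,d\ell
=S\bigl[yX(L-iy)^{-1}\bigr]-S\bigl[yX_0(L-iy)^{-1}\bigr].
\]
Let $y\to\infty$. By monotone convergence the left side tends to the left side of \eqref{eq:key}. Since $y(L-iy)^{-1}\to i$, the right side tends to $S(iX)-S(iX_0)=\tr|X|-\tr|X_0|$.
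\end{proof}

\begin{remark}[The role of the pinching]
Steps 1 and 2 remain valid with $0$ in place of $X_0$, but the conclusion is then false, as $X=I$ shows. The pinching is what makes the eigenvalues in Lemma~\ref{lem:first} agree to first order, and so makes Step 3 work. The term $\tr|X_0|$ that it brings with it produces the atoms of $\rho_p$.
\end{remark}

Taylor's formula now extends the identity from the absolute value to all $C^2$ functions, as in Dinh, Le and Vuong (2026, Thm.~3.1). For $x\in\R$ and $\ell\in\R\setminus\spec L$ put
\[
k_{X,L}(x,\ell):=\frac1{2\pi}\,S\bigl[(X-x)(L-\ell)^{-1}\bigr]\ge0 .
\]
This function is continuous where it is defined.

\begin{corollary}[Trace formula]\label{cor:trace}
Let $J$ be a compact interval containing $\spec X$. Then $k_{X,L}$ vanishes outside $J\times[\lambda_1,\lambda_r]$,
\begin{equation}\label{eq:total}
\iint k_{X,L}\,dx\,d\ell=\tfrac12\tr\bigl[(X-X_0)^2\bigr],
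\end{equation}
and, for every $f\in C^2(J)$,
\begin{equation}\label{eq:trace}
\tr f(X)=\tr f(X_0)+\iint f''(x)\,k_{X,L}(x,\ell)\,dx\,d\ell .
\end{equation}
\end{corollary}

\begin{proof}
Outside the rectangle one of $X-x$ and $L-\ell$ is definite, so $k_{X,L}=0$ there. Pinching preserves order and trace and fixes $I$, so $\spec X_0\subset J$ and $\tr X_0=\tr X$. The function $v\mapsto f(v)-\frac12\int_Jf''(x)|v-x|\,dx$ is affine on $J$, its second derivative being zero. Therefore
\[
\tr f(X)-\tr f(X_0)=\frac12\int_Jf''(x)\bigl(\tr|X-x|-\tr|X_0-x|\bigr)dx
=\int_Jf''(x)\int_\R k_{X,L}(x,\ell)\,d\ell\,dx,
\]
by Proposition~\ref{prop:key} applied to $X-x$. The choice $f(x)=x^2/2$ gives \eqref{eq:total}, because $\tr(XX_0)=\tr X_0^2$. In particular $k_{X,L}$ is integrable, and \eqref{eq:trace} follows.
\end{proof}

\section{Proof of the representation}\label{sec:rep}

We return to $L=A^{-1/2}BA^{-1/2}$ and write $N:=A^{-1}$ and $k:=k_{N,L}$.

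\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the density.} Let $a>0$, $\ell\notin\spec L$ and $b=\ell a$. Then
\[
bA-aB=-aA^{1/2}(L-\ell)A^{1/2},\qquad
I-\frac{aA+bB}{a^2+b^2}=A^{1/2}\Bigl(N-\frac1a-\frac{\ell\,(L-\ell)}{a(1+\ell^2)}\Bigr)A^{1/2}.
\]
So the matrix in \eqref{eq:muc} is similar to $-a^{-1}(N-a^{-1})(L-\ell)^{-1}$ plus a real scalar. By \eqref{eq:S}, $\mu_c(a,\ell a)=a^{-1}k(a^{-1},\ell)$, and the substitution $x=1/a$ gives
\begin{equation}\label{eq:g}
g_p(\ell)=p(p-1)\int_0^\infty x^{p-2}k(x,\ell)\,dx .
\end{equation}
By Corollary~\ref{cor:trace}, $k$ is integrable and vanishes outside $J\times[\lambda_1,\lambda_r]$, for a compact interval $J\subset(0,\infty)$. Hence $g_p$ is integrable and vanishes outside $[\lambda_1,\lambda_r]$. Also $\Omega_s>0$, because $N\succ0$.

\emph{Step 2: existence.} Fix $t\ge0$ and put
\[
W:=I+tL,\qquad N':=W^{-1/2}NW^{-1/2},\qquad L':=LW^{-1}.
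\]
With $G:=A^{-1/2}W^{-1/2}$ we have $(A+tB)^{-1}=GG^*$ and $N'=G^*G$, so $F_p(t)=\tr[(N')^p]$. The map $\ell\mapsto\ell/(1+t\ell)$ is strictly increasing on $[0,\infty)$, so $L'$ has the same spectral projections as $L$. Moreover $P_sN'P_s=P_sNP_s/(1+t\lambda_s)$. Thus \eqref{eq:trace}, for the pair $(N',L')$ and $f(x)=x^p$, reads
\begin{equation}\label{eq:primed}
F_p(t)=\sum_s\Omega_s(1+t\lambda_s)^{-p}+p(p-1)\iint(x')^{p-2}\,k_{N',L'}(x',\ell')\,dx'\,d\ell' .
\end{equation}
Substitute
\[
x'=x/\omega,\qquad \ell'=\ell/\omega,\qquad\text{where }\omega:=1+t\ell .
\]
This maps $(0,\infty)\times[\lambda_1,\lambda_r]$ bijectively onto a strip outside which $k_{N',L'}$ vanishes, and $dx'\,d\ell'=\omega^{-3}dx\,d\ell$. Since $W=\omega+t(L-\ell)$,
\[
N'-x'=W^{-1/2}\bigl(N-x-tx'(L-\ell)\bigr)W^{-1/2},\qquad L'-\ell'=\omega^{-1}W^{-1}(L-\ell).
\]
As $W$ commutes with $L$, it follows that
\[
(N'-x')(L'-\ell')^{-1}=W^{-1/2}\bigl[\omega\,(N-x)(L-\ell)^{-1}-tx\bigr]W^{1/2},
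\]
and \eqref{eq:S} gives $k_{N',L'}(x',\ell')=\omega\,k(x,\ell)$. The powers of $\omega$ in \eqref{eq:primed} combine to $\omega^{2-p}\cdot\omega\cdot\omega^{-3}=\omega^{-p}$. By \eqref{eq:g}, the last term of \eqref{eq:primed} is therefore $\int(1+t\ell)^{-p}g_p(\ell)\,d\ell$. This proves \eqref{eq:rep} for the measure given by \eqref{eq:rho}.

\emph{Step 3: uniqueness.} Let $\sigma$ be a finite signed measure on $[0,\infty)$ with $\int(1+t\ell)^{-p}d\sigma=0$ for all $t\ge0$. Differentiate $m$ times at $t=1$. This is allowed because $\ell/(1+t\ell)\le1/t$, and it gives
\[
\int\Bigl(\frac{\ell}{1+\ell}\Bigr)^m(1+\ell)^{-p}\,d\sigma(\ell)=0,\qquad m=0,1,2,\dots
\]
So all moments vanish for the image of $(1+\ell)^{-p}\,d\sigma$ under the homeomorphism $\ell\mapsto\ell/(1+\ell)$ of $[0,\infty)$ onto $[0,1)$. By Weierstrass's approximation theorem the image is zero, and hence $\sigma=0$.

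\emph{Step 4: mass and first moment.} Evaluate \eqref{eq:rep} and its derivative at $t=0$, where $F_p(0)=\tr A^{-p}$ and $F_p'(0)=-p\tr(A^{-p-1}B)$. Together with $\sum_s\Omega_s=\tr[(\pin_LN)^p]$, this gives (i).

\emph{Step 5: signs.} By \eqref{eq:total}, $k=0$ almost everywhere exactly when $N=\pin_LN$, that is, when $A$ commutes with $L$. Since $[A,L]=A^{-1/2}[A,B]A^{-1/2}$, this means $[A,B]=0$. As $k\ge0$, formula \eqref{eq:g} now gives (ii). It also shows that $g_p\ge0$ for $p\ge1$, so that $\rho_p\ge0$ in that range.

For $0<p<1$ it shows that $g_p\le0$. Off the finite set $\spec L$ the measure $\rho_p$ is $g_p\,d\ell$, so $\rho_p\ge0$ if and only if $g_p=0$ almost everywhere, that is, $[A,B]=0$. Finally, any positive measure representing $F_p$ has the finite mass $F_p(0)$, and so equals $\rho_p$ by Step 3. This proves (iii).
\end{proof}

\section{The trace exponential: Stahl's theorem}\label{sec:stahl}

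Replacing the projective substitution by the shear used by Dinh, Le and Vuong (2026) gives Stahl's theorem, again without complex analysis. The density below is the one found by Hein\"avaara (2024, sec.~1.4); see also Rey-Bellet (2026, sec.~6).

\begin{corollary}[Stahl's theorem]
Let $A_0$ be Hermitian, and let $B\succeq0$ have distinct eigenvalues $b_s$ with spectral projections $Q_s$. For all real $t$,
\[
\tr e^{-(A_0+tB)}=\sum_s\tr\bigl[Q_se^{-\pin_BA_0}\bigr]e^{-tb_s}
+\int_0^\infty e^{-tb}\Bigl[\int_\R e^{-x}k_{A_0,B}(x,b)\,dx\Bigr]db .
\]
The weights and the density are nonnegative.
\end{corollary}

\begin{proof}
Apply \eqref{eq:trace} to the pair $(A_0+tB,B)$ with $f(x)=e^{-x}$. The pinching of $A_0+tB$ is $\pin_BA_0+tB$, whose two terms commute; this gives the sum. By \eqref{eq:S}, $k_{A_0+tB,B}(x+tb,b)=k_{A_0,B}(x,b)$; this gives the integral.
\end{proof}

\section*{References}

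\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Bessis, D., P. Moussa, and M. Villani. 1975. ``Monotonic Converging Variational Approximations to the Functional Integrals in Quantum Statistical Mechanics.'' \emph{J. Math. Phys.} 16: 2318--25.

\item Bhatia, R. 1997. \emph{Matrix Analysis}. Graduate Texts in Mathematics 169. Springer.

\item Dinh, T. H., C. T. Le, and T. D. Vuong. 2026. ``Positive Planar Measures for Spectral Pinching and the Corrected BMV Conjecture.'' arXiv:2610.31851.

\item Eremenko, A. 2015. ``Herbert Stahl's Proof of the BMV Conjecture.'' \emph{Sb. Math.} 206: 87--92.

\item ``Frenkel's Formula without Complex Analysis.'' 2026. arXiv:2612.11682.

\item Hein\"avaara, O. 2024. ``Tracial Joint Spectral Measures.'' PhD thesis, Princeton University.

\item Hein\"avaara, O. 2025. ``Tracial Joint Spectral Measures.'' \emph{Invent. Math.} 239: 505--26. arXiv:2310.03227.

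\item Lieb, E. H., and R. Seiringer. 2004. ``Equivalent Forms of the Bessis--Moussa--Villani Conjecture.'' \emph{J. Stat. Phys.} 115: 185--90.

\item P\u{a}unescu, L., F. R\u{a}dulescu, and A. Thom. 2026. ``The Bessis--Moussa--Villani Conjecture in Finite von Neumann Algebras.'' arXiv:2611.23122.

\item Rey-Bellet, L. 2026. ``A Stieltjes Representation of Order $p$ for $\tr[(A+tB)^{-p}]$: Hein\"avaara's Measure, B-Splines, and Stahl's Theorem.'' arXiv:2611.03208.

\item Schrieffer, J. R., and P. A. Wolff. 1966. ``Relation between the Anderson and Kondo Hamiltonians.'' \emph{Phys. Rev.} 149: 491--92.

\item Stahl, H. R. 2013. ``Proof of the BMV Conjecture.'' \emph{Acta Math.} 211: 255--90.
\end{list}

\end{document}
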